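# Sharp Exponents for Locality-based Network Creation Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the locality-based network creation game of Bilò, Gualà, Leucci and Proietti, each of $n$ players buys links at price $\alpha$, pays her eccentricity, and sees the network only up to distance $k$. The known bounds on the price of anarchy differ by a factor of four in the exponent. We determine the leading term of this exponent. For fixed $\alpha>0$ and $k\le 2^{\sqrt{2\log n}}$, the price of anarchy is $n/k^{(1/2+o(1))\log k}$, and we give bounds that are uniform in $n$, $\alpha$ and $k$. We also show that, for every fixed $\alpha\le1$, the price of anarchy of the classical full-knowledge game is $2^{\sqrt{2\log n}}$ up to a polylogarithmic factor.

## 1. Introduction

A *network creation game* (NCG) models selfish players who pay both for their own links and for their distance from the others. We study the version called MaxNCG. There are $n\ge3$ players, identified with vertices. Player $u$ chooses a set $\sigma_u$ of other players and buys an edge to each of them at price $\alpha>0$. The edges form an undirected graph $G$, and $u$ pays
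$$\alpha|\sigma_u|+\max_v d_G(u,v).$$
The *social cost* is the sum of these payments. The *price of anarchy* (PoA) is the largest social cost of an equilibrium divided by the minimum social cost. We write $\log$ for the binary logarithm.

**Previous work on NCGs.** Fabrikant et al. [2] introduced the game with sums of distances, and Demaine et al. [3] introduced MaxNCG. For pure Nash equilibria (NE), the PoA of MaxNCG is $O(4^{\sqrt{\log n}})$ [3, 4]. It is constant for $\alpha>19$ [5] and for $\alpha\le n^{-\varepsilon}$ [6].

Schlegel [6] recently proved a lower bound of $2^{\sqrt{\log n}-O(\log\log n)}$ for $\alpha=1$ and infinitely many $n$. His network is not stable for $\alpha<1$. He asked which other prices give an unbounded PoA, and where between $1$ and $2$ the coefficient of $\sqrt{\log n}$ lies.

**The local-knowledge model.** Bilò et al. [1] let player $u$ know only her *view* $H_u$, the subgraph induced by the vertices within distance $k$ of her. She may buy edges only to these vertices, and she moves only if this helps in every network consistent with her view. A stable profile with a connected network is a *local knowledge equilibrium* (LKE).

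They prove [1, Section 2] that the worst case for a move is the view itself. So a profile is an LKE exactly when no player $u$ can lower her cost in the full-knowledge game played on $H_u$. We use only this characterization, and write $\mathrm{PoA}_k$ for LKEs and $\mathrm{PoA}_\infty$ for NEs. Other models of locality appear in [8, 9].

With $h=\log(k/\alpha)$, the main bounds of [1] give
$$\mathrm{PoA}_k=\Omega\Big(\frac{n}{\alpha\,2^{h^2+3h}}\Big),\qquad \mathrm{PoA}_k=O\Big(n^{2/\alpha}+\frac{nk}{\alpha\,2^{h^2/4}}\Big).$$
The first holds for $1<\alpha\le k\le2^{\sqrt{\log n}-3}$ and the second for $1<\alpha\le k-1$. We know of no later improvement.

**Our results.** For all $\alpha>0$ and $k\ge1$, put
$$a=\max\{0,\log\tfrac1\alpha\},\quad h=\max\Big\{0,\log\frac{k}{\max\{1,\alpha\}}\Big\},\quad \Phi=\frac{h^2}{2}+ah,\quad L=a+h+3.$$
Let $\mathrm{ex}_k(n)$ be the maximum number of edges of an $n$-vertex graph with no cycle of length at most $2k+1$. Implied constants are absolute unless a parameter is said to be fixed.

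**Theorem 1.** *Let $A=\mathrm{PoA}_\infty+\frac{\alpha}{1+\alpha}\cdot\frac{\mathrm{ex}_k(n)}{n}$. There is a constant $C$ such that, for all $n$, $\alpha$ and $k$,*
$$\mathrm{PoA}_k=\Omega\Big(A+\frac{n}{1+\alpha}\,2^{-\Phi-CL}\Big),\qquad \mathrm{PoA}_k=O\Big(A+\frac{n}{1+\alpha}\,2^{-\Phi+CL\log(h+3)}\Big).$$

Both error terms are $o(\Phi)$ as $h\to\infty$. So the coefficient of $h^2$ is $1/2$, and neither bound of [1] is tight. The term $n^{2/\alpha}$ is replaced by the exact contribution of dense equilibria. It is known that $\mathrm{ex}_k(n)=O(n^{1+1/k})$ [14], and the tightness of this estimate for fixed $k$ is Erdős's girth conjecture.

**Theorem 2.** *For every $\alpha>0$, $\mathrm{PoA}_\infty=O(2^{\sqrt{2\log n}}\log^{3/2}n)$. For $0<\alpha\le1$ and $\xi=\sqrt{2\log n+a^2}-a$,*
$$\Omega(2^{\xi})\le \mathrm{PoA}_\infty\le 2^{\xi}(\xi+2)^{O(1)}.$$

Thus the coefficient asked for in [6] is $\sqrt2$, for every fixed $\alpha\le1$. Among prices $\alpha\le1$, the PoA is bounded exactly when $\alpha\le n^{-\Omega(1)}$. We do not determine $\mathrm{PoA}_\infty$ for $1<\alpha\le19$.

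Our lower bounds use a recursive graph related to the Sierpiński graphs [10] and to the Hanoi graphs of Lavrov, Loh and Messegué [7]. Those graphs branch equally at all scales. We use Steiner triple systems to let the branching double from one scale to the next, which roughly halves the logarithm of the size. Stretching edges into paths bought by their inner vertices comes from [1], and the subdivided double cover of Section 4 comes from [6].

Our upper bounds use the ball-growth method of [3, 1]. There each step multiplies the radius by four, and in [7] by three. A hitting-set argument brings this factor down to about two.

**Paper organization.** Section 2 collects basic facts. Section 3 proves Theorem 1, Section 4 proves Theorem 2, and Section 5 lists what remains open.

## 2. Preliminary remarks

Throughout, $b=\lceil\alpha\rceil$. Hence $b\le1+\alpha\le2b$ and $2^a\le b/\alpha\le2^{a+1}$. The minimum social cost is $\Theta(bn)$, as a star shows. The star is an NE for $\alpha\ge1/(n-2)$ and the clique is one otherwise, so lower bounds of constant order are trivial.

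Suppose that $u$, with view $H$, switches to strategy $Z$. The *gain* of this move is the decrease of her eccentricity in $H$. A path from $u$ starts with an edge bought by another player or with an edge to $Z$. So her new distance to $v\ne u$ is at least
$$\min\Big\{d_H(u,v),\ 1+\min_{z\in Z}d_{H-u}(z,v)\Big\}.\tag{1}$$
The first term can be omitted if nobody buys an edge to $u$.

**Lemma 3.** *If $k\le k'\le\infty$, every LKE for radius $k'$ is an LKE for radius $k$. In particular, every NE is an LKE.*

*Proof.* Take a move of gain $t$, possibly negative, in the smaller view. If the two views differ, the eccentricity in the smaller one is $k$, and it becomes $k-t$. A vertex at distance $d\ge k$ is reached through a vertex at distance $k$, so its new distance is at most $d-t$. Hence the move has gain at least $t$ in the larger view. ∎

## 3. Results for MaxNCG with local knowledge

### 3.1 Lower bounds

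We first build a graph with special vertices, called *ports*, such that every vertex is far from almost all ports.

**Lemma 4.** *Let $q\ge1$ and $m\ge0$ be integers, $r=6q2^m+1$ and $D=2^{m+1}-1$. There is a graph $S$ with $r$ ports such that:*

1. *$S$ has diameter $D$, and distinct ports are at distance $D$;*
2. *for every integer $t\ge1$, each vertex has at most $2^{m+2}/t$ ports within distance $D-t$;*
3. *for any vertices $x\ne y$, some port $c$ has $d_S(x,c)>d_S(y,c)$;*
4. *for any edge $e$ and either end $y$ of $e$, some port $c$ has $d_{S-e}(y,c)>d_S(y,c)$;*
5. *$S$ has at most $(7q)^{m+1}2^{m(m+1)/2}$ vertices and maximum degree at most $8q$.*

*Proof.* Put $r_i=6q2^i+1$ and $D_i=2^{i+1}-1$. We construct $S_0,\dots,S_m=S$. The graph $S_0$ is a clique on $r_0$ vertices, all of them ports.

Let $i\ge1$. Since $r_i\equiv1\pmod 6$, there is a Steiner triple system on $r_i$ points, that is, a family of triples containing each pair exactly once [12]. Each point lies in $(r_i-1)/2=r_{i-1}-1$ triples. For each point $p$, take a copy $S^p$ of $S_{i-1}$. Name one of its ports $c_p$, and name the others $c_{p,\tau}$, one for each triple $\tau\ni p$. For each triple $\tau$, join the three vertices $c_{p,\tau}$, $p\in\tau$, by a triangle. The result is $S_i$, and its ports are the $c_p$.

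The graph $S$ has $\prod_i r_i$ vertices, and each lies in at most one added triangle. This gives (5). We prove (1)–(4) by induction, the case of $S_0$ being clear.

Let $x\in S^p$, let $p'\ne p$, and let $\tau$ be the triple containing $p$ and $p'$. We claim that
$$d(x,c_p)=d_{S^p}(x,c_p),\qquad d(x,c_{p'})=d_{S^p}(x,c_{p,\tau})+1+D_{i-1}.\tag{2}$$
We also claim that every shortest path to $c_p$ stays in $S^p$, and that every shortest path to $c_{p'}$ runs in $S^p$ to $c_{p,\tau}$, crosses to $c_{p',\tau}$, and stays in $S^{p'}$.

The paths just described have length at most $D_{i-1}$ and $2D_{i-1}+1$, respectively. A path that enters a copy from outside and ends at its port $c_p$ or $c_{p'}$ takes at least $D_{i-1}$ steps after its last entry. This settles the claim for $c_p$. A path to $c_{p'}$ that uses two different new triangles also crosses a copy between distinct ports, so its length is at least $2D_{i-1}+2$. A path that uses only one new triangle must use that of $\tau$. The claims follow.

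*(1)* Any two copies are joined by an edge, so the diameter is at most $2D_{i-1}+1=D_i$. By (2), distinct ports attain it.

*(2)* Let $\lambda_i(t)$ be the largest number of ports of $S_i$ within distance $D_i-t$ of one vertex. Each triple through $p$ contains two other points, so equation (2) gives $\lambda_i(t)\le2\lambda_{i-1}(t)+1$. Also $\lambda_0(t)\le1$, and $\lambda_i(t)=0$ if $t>D_i$. Therefore
$$\lambda_m(t)\le\sum_{i\le m:\ 2^{i+1}>t}2^{m-i}\le 2^{m+2}/t .$$

*(3)* If $x$ and $y$ lie in the same copy, use induction and equation (2). If $y\in S^p$ and $x\notin S^p$, then $d(y,c_p)\le D_{i-1}<d(x,c_p)$.

*(4)* If $e$ lies in a copy, use induction and the description of shortest paths. If $e$ joins $y=c_{p,\tau}$ to $c_{p',\tau}$, take $c=c_{p'}$. ∎

**The network.** Let $m\ge1$, and set
$$q=\lceil15b/\alpha\rceil,\qquad \ell=2b,\qquad k=\ell(D+1)=2^{m+2}b .$$
A *block* is obtained from $S$ by replacing each edge with a path $w_0,\dots,w_\ell$. For $1\le i<\ell$, vertex $w_i$ buys the edge to $w_{i+1}$, and $w_1$ also buys the edge to $w_0$. The vertices of $S$, called *hubs*, buy nothing.

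Let $T$ be a connected $r$-regular graph of girth at least $6$. Take one block for each vertex of $T$, and assign its ports bijectively to the incident edges of $T$. For each edge of $T$, identify the two ports assigned to it. Finally, attach any number of leaves to one hub that is not a port. Each leaf buys its edge and counts as a vertex of that block. Call the network $G$.

Let $\delta(u)\le b$ be the distance from $u$ to a nearest hub. The *end hubs* of a vertex are the vertex itself if it is a hub, its neighbour if it is a leaf, and the two ends of its path otherwise.

Fix a player $u$, her view $H$, and a block $I\ni u$ with ports $c_1,\dots,c_r$. Write $f_j(y)$ for the distance from $y$ to $c_j$ inside $I$. Then $I\subseteq H$ and $f_j(u)<k$.

Crossing a block between distinct ports takes at least $\ell D>k/2$ steps. So $H$ lies in the blocks within distance $2$ of $I$ in $T$, and these induce a tree in $T$. Thus $H$ consists of $I$ and $r$ disjoint *branches*, the $j$-th attached only at $c_j$. Each branch leads towards blocks at distance $3$ in $T$, which are out of view. Hence the $j$-th branch contains a vertex $v_j$ at distance exactly $k$ from $u$, and $d_H(c_j,v_j)=k-f_j(u)$.

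For $z\in H$, let $\bar z=z$ if $z\in I$, and otherwise let $\bar z$ be the port of the branch containing $z$.

**Lemma 5.** *If switching to $Z$ gives $u$ a gain $t\ge\max\{1,\delta(u)\}$, then $\alpha(|Z|-2)\ge t$.*

*Proof.* Let $s=\lceil(t+1-\delta(u))/\ell\rceil$. Then $1\le s\le2^{m+1}$ and $t\le3bs$.

By Lemma 4(2), at least $r-2^{m+3}\ge4q2^m$ ports $c_j$ are at distance $D$ in $S$ from all end hubs of $u$. For these, $f_j(u)=\ell D+\delta(u)$. By (1), for each such $j$ some $z\in Z$ has $d_H(z,v_j)\le k-t-1$. So either $z$ lies in branch $j$, or
$$f_j(\bar z)\le\ell D-(t+1-\delta(u)).$$
In the second case, an end hub of $\bar z$ is within distance $D-s$ of $c_j$ in $S$.

One vertex $z$ therefore serves at most $1+2^{m+3}/s\le10\cdot2^m/s$ indices $j$. Hence $|Z|\ge2qs/5\ge6bs/\alpha$, and $\alpha(|Z|-2)\ge4bs\ge t$. ∎

Now let $u$ be an inner vertex of the path replacing an edge $e$. Write $f'_j$ for the distance to $c_j$ in $I-u$. By Lemma 4(3) and (4), for each end $y$ of $e$ and each hub $x$ of $I$ there is an index $j$ with
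$$f'_j(x)\ge f_j(y)+\ell.\tag{3}$$

**Lemma 6.** *For such a player $u$ and every $z\in H-u$, some $j$ has $d_{H-u}(z,v_j)\ge k+b-\delta(u)$.*

*Proof.* Let $y$ be an end of $e$ nearest to $u$. If $\bar z$ lies on the path of $e$, let $x$ be the end on its side of $u$. Otherwise let $x$ be a hub nearest to $\bar z$. Choose $j$ by (3). In both cases,
$$f'_j(\bar z)\ge f'_j(x)-b\ge f_j(y)+b\ge f_j(u)+b-\delta(u).$$
The vertex $z$ is not in branch $j$, since then $x=c_j$, contrary to (3). So $d_{H-u}(z,v_j)\ge f'_j(\bar z)+k-f_j(u)$, and the claim follows. ∎

**Lemma 7.** *The network $G$ is an LKE.*

*Proof.* Every player owns at most two edges, so no move covered by Lemma 5 is profitable.

Suppose that $u$ is a hub, a leaf or a vertex $w_1$. Then $\delta(u)\le1$, and Lemma 5 covers every positive gain. It remains to consider moves that buy fewer edges. A hub has no such move, and a leaf or $w_1$ is isolated if she buys nothing. If $w_1$ buys one edge, her eccentricity is at least $k+b$ by (1) and Lemma 6, while she saves only $\alpha\le b$.

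Suppose that $u=w_i$ with $2\le i<\ell$. She owns one edge.

- If $|Z|\ge2$, a gain not covered by Lemma 5 is at most $b-1<\alpha$.
- If $|Z|=1$, then (1) and Lemma 6 show that her eccentricity stays at least $k$.
- If $Z=\emptyset$, apply (3) with $x=y=w_0$. Her distance to $v_j$ becomes $i+f'_j(w_0)+k-f_j(u)\ge k+\ell$.

None of these moves is profitable. ∎

**Proposition 8.** *For all $n$, $\alpha$ and $k$, $\mathrm{PoA}_k=\Omega\big(\frac n{1+\alpha}2^{-\Phi-O(L)}\big)$.*

*Proof.* Take the least $m\ge1$ with $2^{m+2}b\ge k$, so that $m\le h+1$. By Lemmas 3 and 7, the network above is an LKE for radius $k$. We now choose $T$.

By [13], there is a connected $r$-regular graph $T_0$ of girth at least $6$ with $r^{O(1)}$ vertices. Pick an edge $xy$ on a cycle of $T_0$. Take $M\ge6$ copies of $T_0$, and replace each edge $x_iy_i$ with $x_iy_{i+1}$, with indices modulo $M$. The result $T$ is a connected covering graph of $T_0$, so it is $r$-regular with girth at least $6$. Its diameter is at least $\lfloor M/2\rfloor$, so
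$$\operatorname{diam}(G)\ge(\lfloor M/2\rfloor-1)\,\ell D .$$

Before leaves are added, $G$ has at most $Mn_0$ vertices, where $n_0=|V(T_0)|\,|V(S)|\,(1+4q\ell)$. Since $q\le31\cdot2^a$, Lemma 4(5) gives
$$\log(n_0/b)\le m^2/2+ma+O(m+a+1)\le\Phi+O(L).\tag{4}$$
If $n<6n_0$, the claim is trivial. Otherwise take $M=\lfloor n/n_0\rfloor$ and add leaves to reach $n$ vertices. Every eccentricity is $\Omega(Mb)$, so $\mathrm{PoA}_k=\Omega(M)$. ∎

The second lower bound adapts the high-girth example of [1] to irregular graphs and to all prices.

**Proposition 9.** *For all $n$, $\alpha$ and $k$, $\mathrm{PoA}_k=\Omega\big(\frac{\alpha}{1+\alpha}\cdot\frac{\mathrm{ex}_k(n)}n\big)$.*

*Proof.* We may assume that the expression is at least $6$. From an extremal graph, repeatedly delete vertices of degree less than $\mathrm{ex}_k(n)/(2n)$. The remaining *core* has at least $\mathrm{ex}_k(n)/2$ edges and minimum degree $\gamma\ge3+3/\alpha$. Connect its components by bridges, attach the deleted vertices to it as leaves, and give each edge an arbitrary owner.

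The view of each player $u$ is a tree of height $k$. She must keep an edge into each subtree to which she now buys one, so she cannot buy fewer edges.

Consider a move of gain $t$, where $1\le t<k$, and fix a neighbour of $u$ in the core. Its subtree contains at least $(\gamma-1)^t$ vertices at depth $t+1$ that have a descendant at depth $k$. By (1), $u$ must buy an edge into the subtree of each of them. So she buys at least $(\gamma-1)^t-1\ge t(\gamma-2)\ge t/\alpha$ additional edges. The network is therefore an LKE, and its social cost is at least $\alpha\,\mathrm{ex}_k(n)/2$. ∎

### 3.2 Upper bounds

Let $B_R(v)$ be the ball of radius $R$ around $v$ in $G$, and let $N(R)=\min_v|B_R(v)|$.

**Lemma 10.** *Let $G$ be an LKE for radius $k\le\infty$. Let $K$ and $m\ge0$ be integers with $(2m+1)2^mb\le K\le\min\{k,\operatorname{rad}(G)\}$. Then $\nu=\log(N(K)/b)$ is positive, and*
$$\frac{m(m-1)}2+ma\le\nu+m\log(1+\nu).$$

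*Proof.* Put $R_i=(2i+1)2^ib$. Every ball of radius $R_0=b$ has more than $b$ vertices, so $\nu>0$. It suffices to prove, for $0\le i<m$, that
$$N(R_{i+1})\ge\frac{2^{i+a}}{1+\nu}\,N(R_i).\tag{5}$$
Write $R=R_i$, $t=2^ib$ and $j=R+t+2b+1$. Then $j+R\le2R+4t=R_{i+1}\le K$.

Choose $u$ so that $U=B_{R_{i+1}}(u)$ has size $N(R_{i+1})$. Let $\Sigma$ be the set of vertices at distance $j$ from $u$, and let $Y\subseteq\Sigma$ be maximal with pairwise distances greater than $2b$. The balls $B_b(y)$, $y\in Y$, are disjoint subsets of $U$, so $1\le|Y|\le|U|/b\le2^\nu$.

Each ball $B_R(y)$, $y\in Y$, lies in $U$ and contains at least a fraction $\pi=N(R)/|U|$ of it. A sample of $\lfloor\pi^{-1}\ln|Y|\rfloor+1$ independent uniform vertices of $U$ misses a given one of these balls with probability less than $1/|Y|$. Hence some set $X\subseteq U\setminus\{u\}$ with $|X|\le(1+\nu)/\pi$ meets all of them.

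Each vertex of $\Sigma$ is joined to $X$, through a vertex of $Y$, by a walk of length at most $2b+R=j-t-1$. This walk stays in $U$, and hence in the view of $u$.

Suppose that $u$ adds edges to $X$. Every vertex of her view at distance at least $j$ comes closer by at least $t$. The other vertices are at distance at most $j-1\le K-t$. Her eccentricity in the view was at least $K$, so she gains at least $t$. Stability gives $\alpha|X|\ge t$, which implies (5) because $t/\alpha\ge2^{i+a}$. ∎

**Lemma 11.** *If an LKE has diameter $\Delta>k$, then $\Delta\le n\,2^{-\Phi+O(L\log(h+3))}$.*

*Proof.* The radius is at least $K=\lceil k/2\rceil$. If $K<b$, then $h\le2$ and $\Phi=O(L)$, so the bound $\Delta\le n$ suffices. Otherwise take the largest $m$ allowed in Lemma 10. It satisfies $h-O(\log(h+3))\le m\le h$.

If $\nu<\Phi$, then $m\log(1+\nu)\le2h\log L\le2L\log(h+3)$, since $(\log y)/y$ decreases for $y\ge3$. So in all cases Lemma 10 gives $\nu\ge\Phi-O(L\log(h+3))$.

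Vertices spaced $2K+1$ apart on a diametral path have disjoint balls of radius $K$. Therefore $\Delta\le(2K+1)n/N(K)\le3\cdot2^{h-\nu}n$. ∎

To count edges we use the greedy spanner of [11].

**Lemma 12.** *Every LKE satisfies $\alpha|E(G)|\le\alpha\,\mathrm{ex}_k(n)+2kn$.*

*Proof.* Let $F$ be a maximal spanning subgraph of $G$ with no cycle of length at most $2k+1$. The ends of an edge $uv\notin F$ are joined in $F$ by a path of length at most $2k$. With $uv$, this path forms a cycle that lies in the view of $u$.

Let $u$ drop all her edges outside $F$. A shortest path from $u$ uses at most one of them, so her eccentricity in the view rises by less than $2k$. Hence she pays less than $2k$ for these edges. Summing over the players proves the claim. ∎

### 3.3 Putting all together

*Proof of Theorem 1.* The lower bound follows from Lemma 3 and Propositions 8 and 9.

For the upper bound, consider an LKE of diameter $\Delta$. If $\Delta\le k$, every view is the whole network, so the LKE is an NE. Otherwise Lemma 12 bounds its social cost by $\alpha\,\mathrm{ex}_k(n)+3n\Delta$. Apply Lemma 11 and divide by the optimum $\Theta((1+\alpha)n)$. ∎

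The following table lists the main special cases.

| Range | $\mathrm{PoA}_k$ |
|---|---|
| $\alpha\ge1$, $k=O(\alpha)$ | $\Theta\big(\mathrm{ex}_k(n)/n+n/\alpha\big)$ |
| $\alpha>19$, $k/\alpha\to\infty$ | $\Theta\big(\mathrm{ex}_k(n)/n+\frac n\alpha\,(k/\alpha)^{-(1/2+o(1))\log(k/\alpha)}\big)$ |
| fixed $\alpha>0$, $4\le k\le2^{\sqrt{2\log n}}$ | $n/k^{\frac12\log k\pm O(\log\log k)}$ |

The first row uses $\mathrm{PoA}_\infty=O(1+n/\alpha)$, which follows from Section 4.2. The second uses [5].

For the third row, Theorem 2 gives $A=O(n^{1/k}+2^{\sqrt{2\log n}}\log^{3/2}n)$. If $\log k\le\sqrt{\log n}$, then $A=O(\sqrt n)$ and $n/k^{\frac12\log k}\ge\sqrt n$. Otherwise $A=k^{O(1)}$ and $n/k^{\frac12\log k}\ge1$. In both cases $A$ is absorbed by the last term of Theorem 1.

## 4. Results for MaxNCG with full knowledge

### 4.1 Lower bound

In the subdivided double cover of [6], an original vertex gains one unit by buying one edge, so that network is unstable for $\alpha<1$. We remove this move by joining many double covers in a way that breaks parity.

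Let $\alpha\le1$ and $q=\lceil264/\alpha\rceil$. Take $S$ from Lemma 4, and put $W=D+1=2^{m+1}$. Let $\Gamma$ be the Cartesian product of $S$ with the clique $K_r$, with ports $(c_j,j)$. The purpose of the product is to make the diameter even.

By Lemma 4, $\Gamma$ has diameter $W$ and its ports are pairwise at distance $W$. Moreover, for every real $t>0$, each vertex has at most $3W/t$ ports within distance $W-t$.

A *block* now has two *hubs* $(x,0)$ and $(x,1)$ over each $x\in V(\Gamma)$. The second coordinate is the *side* of the hub. For each ordered pair $(x,y)$ of equal or adjacent vertices, a *connector* buys edges to $(x,0)$ and $(y,1)$.

Inside a block, hubs over $x$ and $y$ are at distance $2s$, where $s$ is the least integer with $s\ge d_\Gamma(x,y)$ that is even for equal sides and odd for opposite sides. This distance is at most $2W$ for equal sides and at most $2W+2$ for opposite sides. Equality holds over distinct ports.

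Take $3qW/2$ blocks and divide them into three equal *groups*. As $r=3qW+1$, we can choose in each block $I$ the following hubs, all over distinct ports:

- a *target* $v_I$ on side $1$;
- for each block $J\ne I$, a hub $g_{IJ}$ on side $0$ and a hub $l_{IJ}$ on side $1$.

Identify $g_{IJ}$ with $g_{JI}$, and call $\{g_{IJ},l_{IJ},l_{JI}\}$ the *junction* of $I$ and $J$. Then add *links*, which do not count as edges of blocks:

- if $I$ and $J$ are in different groups, one of $l_{IJ}$ and $l_{JI}$ buys a link to the other;
- if they are in the same group, both $l_{IJ}$ and $l_{JI}$ buy a link to $g_{IJ}$.

Finally, duplicate one connector any number of times. Call the network $G$, and put $\rho=4W+2$.

**Lemma 13.** *The network $G$ has the following properties.*

- *(a) Its diameter is at most $\rho$.*
- *(b) For each vertex $z$ and integer $1\le t\le\rho$, at most $22W/t$ blocks $J$ have $d(z,v_J)<\rho-t$.*
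- *(c) For each vertex $u$, at least $qW/4$ blocks $J$ have $d(u,v_J)=\rho$.*
- *(d) If $l_{IJ}$ owns a link and deletes it, her distance to $v_J$ exceeds $\rho$.*

*Proof.* *(a)* Inside a block, distances are at most $2W+4\le\rho$. Hubs on sides $\epsilon,\epsilon'$ of two different blocks are joined through the junction of these blocks by a path of length at most $4W+\psi(\epsilon,\epsilon')$, where
$$\psi=\begin{pmatrix}0&2\\2&1\end{pmatrix}\ \text{for different groups},\qquad \psi=\begin{pmatrix}0&1\\1&2\end{pmatrix}\ \text{for the same group}.$$
In both matrices every row and column has an entry at most $1$, and one entry is $0$. A connector has a neighbour on each side, so pairs involving connectors are also within distance $\rho$.

For the other parts, cut a path at its junction vertices into links and *segments*, each segment lying inside one block. A segment from a junction vertex to another junction vertex or to a target has length at least $2W$. A segment from $g_{IJ}$ to $v_J$ has length at least $2W+2$.

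A path from $g_{IJ}$ or $l_{IJ}$ to $v_J$ with two or more segments has length at least $4W\ge2W+2$. A path with one segment first follows links to $g_{IJ}$ or $l_{JI}$. This gives the following lower bounds.

| | $d(g_{IJ},v_J)$ | $d(l_{IJ},v_J)$ |
|---|---|---|
| different groups | $2W+2$ | $2W+1$ |
| same group | $2W+1$ | $2W+2$ |

Suppose that $y$ lies in a junction not involving $J$. A path from $y$ to $v_J$ first meets a junction involving $J$ at a vertex $g_{IJ}$ or $l_{IJ}$, after at least one segment. Hence
$$d(y,v_J)\ge4W+1.\tag{6}$$

Now let $z$ lie neither in $J$ nor in a junction involving $J$. Consider the first junction vertex $y\ne z$ on a shortest path from $z$ to $v_J$. Either (6) applies to $y$, or $y\in\{g_{IJ},l_{IJ}\}$ is reached inside a block $I\ni z$. Writing $d_I$ for distance inside $I$, we obtain
$$d(z,v_J)\ge\min\Big\{\rho,\ \min_{I\ni z}\ \min_{y\in\{g_{IJ},l_{IJ}\}}\big(d_I(z,y)+d(y,v_J)\big)\Big\}.\tag{7}$$

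*(b)* Call $J$ *$t$-close* to $z$ if $z$ lies in $J$ or in a junction involving $J$, or if some $d_I(z,y)$ in (7) is at most $2W-t$. The first alternative holds for at most two blocks $J$.

The vertex $z$ is either a hub of at most two blocks or a connector with two neighbours. So the second alternative places the port of $y$ within distance $W-t/2$ of one of at most two vertices of $\Gamma$. In total, at most $2+12W/t\le22W/t$ blocks are $t$-close. For every other $J$, (7) and the table give $d(z,v_J)\ge\rho-t$.

*(c)* Let $J$ not be $1$-close to $u$. Then each $d_I(u,y)$ in (7) is at least $2W$. By parity, it is at least $2W+1$ if $u$ is a connector, and at least $2W+2$ if $u$ and $y$ are hubs on opposite sides. So (7) and the table give $d(u,v_J)\ge\rho$ in each of these cases:

- $u$ is a connector;
- $u$ is on side $0$, and no block containing $u$ is in the group of $J$;
- $u$ is on side $1$, and its unique block is in the group of $J$.

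For each $u$, a whole group meets the relevant condition. Removing the $1$-close blocks leaves at least $qW/2-22W\ge qW/4$.

*(d)* After the deletion, $l_{IJ}$ meets no link, so her path to $v_J$ begins with a segment in $I$. If this segment ends at $g_{IJ}$, the path has length at least $(2W+2)+(2W+1)>\rho$. Otherwise (6) gives length at least $2W+(4W+1)>\rho$. ∎

**Lemma 14.** *The network $G$ is an NE in which every eccentricity equals $\rho$.*

*Proof.* The eccentricities are given by Lemma 13(a) and (c). Suppose that $u$ switches to $Z$ and gains $t\ge1$. By (1), each target counted in (c) has $d(z,v_J)<\rho-t$ for some $z\in Z$. By (b),
$$|Z|\ge qt/88\ge3t/\alpha\ge t/\alpha+2 .$$
No player owns more than two edges, so the move is not profitable.

It remains to consider moves that buy fewer edges. A link owner who buys nothing loses at least $1$, by (d). A connector who buys nothing is isolated. A connector who buys a single edge, to $z$, has eccentricity at least $\rho+1$, by (1) and by (c) applied to $z$. The moves that keep the network connected save only $\alpha\le1$, so they are not profitable. ∎

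*Proof of the lower bound in Theorem 2.* Without duplicates, $G$ has at most $r^{O(1)}|V(S)|$ vertices. The logarithm of this number is at most $m^2/2+ma+C(m+a+1)$ for an integer constant $C\ge2$.

Since $\xi^2/2+\xi a=\log n$, the choice $m=\lfloor\xi\rfloor-C$ gives at most $n$ vertices. If this $m$ is negative, the claim is trivial. Otherwise add duplicates to reach $n$ vertices. The social cost is at least $n\rho$ and the optimum is $O(n)$, so $\mathrm{PoA}_\infty=\Omega(2^\xi)$. ∎

### 4.2 Upper bound

*Proof of the upper bounds in Theorem 2.* Let $G$ be an NE of radius $K$. We first bound its cost by a standard argument (see [4]). Fix a shortest-path tree rooted at a centre. Any player can drop her edges outside the tree and buy an edge to the root, obtaining eccentricity at most $K+1$. So she pays at most $\alpha+1$ for edges outside the tree. The social cost is therefore $O(bn+Kn)$, and its ratio to the optimum is $O(1+K/b)$.

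We may assume $K\ge b$. Take the largest $m$ allowed in Lemma 10, so that $K/b=O((m+1)2^m)$. Put $\theta=\frac12+\log(1+\log n)$. Since $\nu\le\log n$, the lemma gives
$$m^2/2+ma\le\log n+m\theta.\tag{8}$$
Dropping the term $ma$, we get
$$m\le\theta+\sqrt{\theta^2+2\log n}\le\sqrt{2\log n}+\log\log n+O(1).$$
This proves the first bound.

For the second bound, we may assume $m\ge\max\{\xi,3\}$. Then $1+\log n\le(m+a)^2$, so $\theta\le3\log(m+a)$. Substituting $\log n=\xi^2/2+\xi a$ in (8) gives $(m-\xi)(m+a)/2\le m\theta$. Hence
$$m-\xi\le6m\,\frac{\log(m+a)}{m+a}\le6\log m .$$
Thus $m\le\xi+O(\log(\xi+2))$, as required. ∎

The same estimates locate the radius at which local knowledge becomes full knowledge. For $\alpha>1$, it was shown in [1] that $k$ of order $\alpha4^{\sqrt{\log n}}$ suffices.

**Corollary 15.** *There is a constant $C$ with the following property. Let $1\le\alpha\le n/C$ and $\kappa=\alpha\,2^{\sqrt{2\log(n/\alpha)}}$. If $k\le\kappa/C$, some LKE has diameter greater than $k$. If $k\ge C\kappa\log^{3/2}(n/\alpha)$, every LKE has diameter at most $k$ and is an NE.*

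*Proof.* By the first inequality in (4), some $m=\sqrt{2\log(n/\alpha)}-O(1)$ has $n\ge6n_0$. The network of Proposition 8 then has diameter at least $2\ell D>2^{m+2}b$, and Lemma 3 gives the first claim.

For the second claim, suppose that an LKE has diameter greater than $k$. Apply Lemma 10 with $K=\lceil k/2\rceil$. Since $\nu\le\log(n/\alpha)$, inequality (8) holds with $n/\alpha$ in place of $n$. This gives $k=O(\kappa\log^{3/2}(n/\alpha))$. ∎

## 5. Conclusions

We have determined the leading term of the exponent in the loss caused by local knowledge in MaxNCG, for all prices. For the full-knowledge game with $\alpha\le1$, we have determined the PoA up to a polylogarithmic factor.

Two gaps remain. The first is in the lower-order terms: we do not know whether $\mathrm{PoA}_\infty=\Theta(2^{\sqrt{2\log n}})$ at $\alpha=1$. The second is the value of $\mathrm{PoA}_\infty$ for $1<\alpha\le19$, where we prove only an upper bound. For such prices, this leaves $\mathrm{PoA}_k$ undetermined once $k$ exceeds about $2^{\sqrt{2\log n}}$. The sum version of the local game is not treated here.
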